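\documentclass[11pt,onecolumn]{article}
\usepackage{amsmath,amssymb,geometry}
\newenvironment{proof}{{\em Proof.} }{\hfill$\Box$\vspace{0.1in}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}
\title{Improved Upper and Lower Bounds for\\ Online Parallel Machine Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online makespan minimization on $m$ identical machines. By adding a counting bound to the usual estimates of the optimal makespan, we obtain a deterministic algorithm that is $1.914$-competitive for all sufficiently large $m$. This improves the ratio $1.9201$, which has stood since 2000, and is also below the best known randomized ratio $1.916$. In addition, an explicit instance raises the lower bound for five machines from $1.74916$ to $1.7492$. Both proofs can be checked by hand.
\vskip 2mm\noindent\textbf{Keywords:} Scheduling, Online algorithm, Competitive ratio, Identical machines.
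\end{abstract}

\section{Introduction}

In online parallel machine scheduling, the jobs of an instance $\mathcal J$ are presented one at a time. Each must be placed permanently on one of $m$ identical machines before the next is seen. We call the processing time of a job its \emph{size}, and the total size on a machine its \emph{load}. The aim is to keep the largest load, the \emph{makespan}, small.

Write $C^A(\mathcal J)$ for the makespan of an algorithm $A$ and $C^*(\mathcal J)$ for the offline optimum. The algorithm is \emph{$c$-competitive} if $C^A(\mathcal J)\le cC^*(\mathcal J)$ for every $\mathcal J$, and the least such $c$ is its \emph{competitive ratio}. A number is a \emph{lower bound} if no deterministic online algorithm has a smaller ratio. Xiao and Tan \cite{XT26} recently proved the lower bounds $1.887111$ for $m=8192$ and $1.74916$ for $m=5$. The best upper bound for large $m$ has been $1.9201$, due to Fleischer and Wahl \cite{FW00}.

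In this paper, we narrow the gap in both cases. For large $m$ we do so from above, with a $1.914$-competitive algorithm. The idea is as follows. Scale the optimum to $1$. To defeat the algorithm, an adversary must first make the schedule nearly flat at a load of about $0.414$. Our algorithm stacks small jobs, so this is possible only if every machine receives a job of size at least $0.26$. Such jobs pack badly with the larger jobs that must follow. The optimum therefore exceeds the average load for a while, and the algorithm exploits the difference. For $m=5$ we obtain the slightly larger lower bound $1.7492$.

Table~\ref{tab:comparison} compares these results with earlier ones. We do not determine the optimal ratio, and we do not raise the lower bound $1.887111$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & Upper bound, large $m$ & Lower bound, arbitrary $m$ & Lower bound, $m=5$\\
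\hline
Previous & $1.9201$ \cite{FW00} & $1.887111$ \cite{XT26} & $1.74916$ \cite{XT26}\\
This paper & $1.914$ & unchanged & $1.7492$\\
\hline
\end{tabular}
\caption{Bounds for deterministic algorithms.}\label{tab:comparison}
\end{table}

\textbf{Related Work:} Graham's List Scheduling \cite{Graham66} has ratio $2-\frac1m$, which is best possible for $m\le3$ \cite{FKT89}. For large $m$, the ratio was reduced to $1.986$ \cite{BFKV95}, $1.945$ \cite{KPT96}, $1.923$ \cite{Albers99} and $1.9201$ \cite{FW00}. Our analysis borrows two ideas from these papers, especially the last two. One is to derive a contradiction from $m+1$ jobs larger than half the optimum. The other is that the jobs placed on the last lightly loaded machines must grow geometrically.

Albers \cite{Albers02} gave a $1.916$-competitive randomized algorithm. She also showed that this ratio cannot be proved for a deterministic algorithm from the three standard estimates of the optimum: the average load, the largest size, and twice the $(m+1)$-st largest size. We use a further estimate.

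Earlier lower bounds for large $m$ include $1.852$ \cite{Albers99}, $1.85358$ \cite{GRTW00} and $1.88$ \cite{Rudin01}. For small $m$, instances made of phases whose last job may be enlarged appear in \cite{CVW94,Rudin01,XT26}. Janke \cite{Janke26} combined such phases with branching to obtain $1.73246$ for $m=4$.

Section 2 presents and analyzes the algorithm. Section 3 treats five machines, and Section 4 concludes. Routine verifications are collected in the appendix.

\section{Large Number of Machines}

We first introduce the quantities used by the algorithm and state its rules. We then examine a hypothetical instance on which it fails and derive a contradiction. Throughout this section, $m$ is sufficiently large and
\[
c=1.914,\quad \lambda=c-1=0.914,\quad h=\lambda-\tfrac12=0.414,\quad \kappa=2.1,\quad b=\lfloor0.32m\rfloor,\quad f=\lceil0.51m\rceil .
\]
A set of $xm$ machines is said to have \emph{mass} $x$.

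\subsection{General Framework}

A \emph{step} is the assignment of one job. At a given step, $p$ is the size of that job and $\ell$ is the smallest load before the step. Let $p_{(1)}\ge p_{(2)}\ge\cdots$ be the sizes seen so far, including $p$ and padded with zeros. Put
\begin{equation}\label{B}
B=\max\Big\{\frac1m\sum_j p_{(j)},\ \ p_{(1)},\ \ \min\{p_{(f)}+p_{(m+f)},\,3p_{(m+f)}\}\Big\}.
\end{equation}
Clearly $B$ never decreases.

\begin{lemma}\label{lB}
$B$ is at most the optimal makespan of the jobs seen so far.
\end{lemma}
\begin{proof}
Only the third term needs an argument, and we may assume that there are at least $m+f$ jobs. Consider the $m+f$ largest jobs in any schedule. If one of the $f$ largest shares a machine with another of them, that machine has load at least $p_{(f)}+p_{(m+f)}$. Otherwise the remaining $m$ jobs lie on $m-f<m/2$ machines, so three of them share a machine.
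\end{proof}

A job placed on a machine of load $L$ \emph{crosses} the levels $z\in[L,L+p)$. For a level $z$, let $T(z)$ be the average of the $b$ largest loads that are at most $z$. If there are fewer than $b$ such loads we average all of them, and if there are none we put $T(z)=\infty$. The level $z$ is \emph{guarded} if $T(z)\ge z/\kappa$.

For the current job, a machine of load $L$ is called
\begin{itemize}
\item \emph{safe} if $L+p\le cB$ and, were the job placed there, every crossed level would be guarded afterwards;
\item \emph{spare} if $L\le(2\lambda-1)p=0.828p$ and, were the job placed there, every crossed level $z\ge\lambda p$ would either be guarded afterwards or have at least $b$ other machines with loads in $[L,z]$.
\end{itemize}
Since $T$ is a step function with jumps only at the loads, both properties can be tested in polynomial time.

\subsection{Procedure \texttt{Assign}}

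Each job is placed by the first of the following rules that applies. Ties are broken by machine index.
\begin{description}
\item[Rule 1.] If there is a safe machine, use a most loaded safe machine.
\item[Rule 2.] If $\ell+p>1.2B$ and there is a spare machine, use a most loaded spare machine.
\item[Rule 3.] Use a least loaded machine.
\end{description}
Note that every machine more loaded than the receiving one is unsafe. We call a step \emph{exceptional for $z$} if it uses Rule 2, crosses $z$, and has $z<\lambda p$.

\begin{lemma}\label{lmono}
A step that is not exceptional for $z$ does not decrease $\min\{T(z),z/\kappa\}$. If it crosses $z$, then $T(z)\ge\min\{z-p,z/\kappa\}$ both before and after it.
\end{lemma}
\begin{proof}
A step that does not cross $z$ cannot decrease $T(z)$. Suppose that it crosses $z$ from a load $L$, so that $L>z-p$. If $z$ is guarded afterwards, the claims about the new value hold. Otherwise, either $b$ other machines have loads in $[L,z]$, or $L$ is the smallest load. In both cases $T(z)$ does not decrease and is at least $L$ afterwards. Finally, the old value of $T(z)$ is at least the minimum of $L$ and the new value.
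\end{proof}

\subsection{Full Machines}

Suppose that \texttt{Assign} is not $c$-competitive. Cut an offending instance after the first job that causes a ratio above $c$, and scale it so that $C^*=1$. Then $p\le B\le1$ at every step, and all loads are at most $c$ until the last job arrives. Rules 1 and 2 create loads of at most $cB$ and $2\lambda p$, respectively. So the last job is placed by Rule 3, and $\ell+p>c$. As $\ell,p\le1$, both $\ell$ and $p$ exceed $\lambda$.

From now on we consider only the steps before the last job, and \emph{the end} is the moment at which that job arrives. No step is exceptional for $\lambda$, because $p\le1$. We will also use the following observation: if $\Omega(m)$ loads are at most $z$, then one placement lowers $T(z)$ by at most $O(1/m)$.

A machine is \emph{full} if its load exceeds $\lambda$, and a step that makes a machine full is a \emph{filling step}. At the end all machines are full. The instance cannot contain $m+1$ jobs larger than $\frac12$, so some filling step has $p\le\frac12$. Let $\tau$ be the first such step, and let $\sigma$ be the $(m-b)$-th filling step.

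The \emph{overshoot} of a set of full machines is $\frac1m\sum(L-\lambda)$, summed over their loads $L$. It is at most $1-\lambda=0.086$. Let $V$ denote the average of $\min\{L,\lambda\}$ over all machines, taken before the current step.

\begin{lemma}\label{lfull}
Suppose that $T(\lambda)\ge0.388$ before a step whose job goes to a non-full machine.

(i) If some set of full machines has mass $\phi\ge0.51$ and overshoot $X'$, then $p>cB-\lambda-\frac{X'}{\phi-0.09}$.

(ii) If the full machines have mass at least $0.613$, then $p>cV-\lambda$.
\end{lemma}
\begin{proof}
(i) Let $M$ be the $\lceil(\phi-0.09)m\rceil$-th most loaded machine of the set. Its load $L$ is at most $\lambda+X'/(\phi-0.09)$. Take a level $z=\lambda+x\in[L,c)$, so that $0<x<1$. The machines with loads in $(\lambda,z]$ have mass
\[
\eta\ge\max\{0.09,\ 0.51-0.086/x\}\ge0.029+0.29x .
\]
The second inequality follows from the first term when $x\le0.21$. On $[0.21,1]$ it follows from the second term, by concavity. Hence
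\[
T(z)\ge0.388+0.526\min\{1,\eta/0.32\}\ge0.43566+0.4766x\ge z/\kappa+0.0004 .
\]
So all these levels would be guarded after placing the job on $M$. Since $M$ is unsafe, $L+p>cB$.

(ii) Apply (i) to all full machines, and use $B\ge V+X'$ and $1/0.523<c$.
\end{proof}

Let $F$ consist of the first $f$ machines to become full, and let $X$ be their overshoot at the end. Just after step $\sigma$, let $W$ be the overshoot of the full machines outside $F$, and let $T^*$ be the value of $T(\lambda)$.

\begin{lemma}\label{ltail}
If $T^*\ge h$, then $0.32T^*+W+0.43X\le0.1392=0.32\cdot0.435$.
\end{lemma}
\begin{proof}
Let $Y$ be the average load when each machine of $F$ is counted with load $\lambda$, and put $U=cY-\lambda-0.467X$. After $\sigma$, the quantity $U$ never decreases, and $T(\lambda)\ge h$ by Lemma~\ref{lmono}. Consider one of the last $b$ filling steps, and let $X'\le X$ be the overshoot of $F$ before it. By Lemma~\ref{lfull}(i),
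\[
p>c(Y+X')-\lambda-X'/0.42\ge U .
\]
The step therefore raises $U$ to at least $(1+c/m)U$. At the end $Y+X\le1$, so $U\le1-2.381X$. Since $(1+c/m)^{-b}\to e^{-0.61248}<0.54201$, just after $\sigma$ we have $U\le0.54201(1-2.381X)$. This gives $Y+0.43X\le0.76072$. At that moment $Y\ge0.68\lambda+0.32T^*+W$, and $0.68\lambda=0.62152$.
\end{proof}

\begin{lemma}\label{ltau}
Step $\tau$ is not later than $\sigma$, and $h\le T^*\le0.435$. At every filling step up to $\sigma$, at least $b$ other non-full machines are at least as loaded as the receiving one. If such a step has $p\le\frac12$, then it uses Rule 3, and so $\ell>\lambda-p$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lmono}, $T(\lambda)\ge h$ just before $\tau$ and ever after. If $\tau$ came after $\sigma$, then at $\tau$ we would have $V\ge0.68\lambda+0.32h=0.754$. Lemma~\ref{lfull}(ii) would give $p>0.529$, which is false. Thus $T^*\ge h$, and Lemma~\ref{ltail} gives $T^*\le0.435<\lambda/\kappa$.

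By Lemma~\ref{lmono}, the level $\lambda$ is then never guarded up to and including the moment after $\sigma$. So no filling step up to $\sigma$ uses Rule 1. The claim on the $b$ other machines holds for Rule 2 by the definition of a spare machine. It holds for Rule 3 because more than $b$ machines are non-full. Finally, a filling step by Rule 2 has $\lambda<L+p\le2\lambda p$, so $p>\frac12$.
\end{proof}

Let $H$ be the smallest load just after $\sigma$. All loads exceed $h$ from $\tau$ on, so $h<H\le T^*\le0.435$. Put
\[
y=H-h\in(0,0.021],\qquad d=0.021-y,\qquad E=0.32d .
\]
By Lemma~\ref{ltau}, the $b$-th largest non-full load does not decrease up to $\sigma$, so it is always at most $H$. This has two consequences for the period up to $\sigma$.
\begin{itemize}
\item[(a)] Every filling job has size greater than $\lambda-H=\frac12-y$.
\item[(b)] A machine whose load lies in $(H,\lambda]$ at some moment is still non-full after $\sigma$. In particular, the sum of $(L-H)^+$ over the non-full machines is always at most $bd$.
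\end{itemize}
Let $e_H$ be $\frac1m\sum(L-H)$ over the non-full machines just after $\sigma$. Lemma~\ref{ltail} gives the budget
\begin{equation}\label{budget}
e_H+W+0.43X\le E .
\end{equation}

\begin{lemma}\label{lwindow}
There is a filling step between $\tau$ and $\sigma$, inclusive, that is preceded by at least $f$ filling steps and satisfies
\begin{equation}\label{window}
cB\le\lambda+r+6E .
\end{equation}
Here $r$ is the minimum of $\frac12$ and the sizes of the earlier filling jobs.
\end{lemma}
\begin{proof}
By \eqref{budget}, $X/0.42\le6E$. Every filling step from $\tau$ on that is preceded by $f$ filling steps has $p>cB-\lambda-X/0.42$, by Lemma~\ref{lfull}(i). If $\tau$ is such a step, then $r=\frac12\ge p$ there, and \eqref{window} holds.

Otherwise, consider the $m-b-f\ge m/6$ filling steps after the $f$-th and up to $\sigma$. Before each of them, all loads exceed $\lambda-r$ by Lemma~\ref{ltau}. If \eqref{window} failed at all of them, each would create a load above $\lambda+6E-X/0.42$. Then $W>E-X/2.52\ge E-0.43X$, contradicting \eqref{budget}.
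\end{proof}

Since $B$ never decreases, \eqref{window} yields $B<0.76$ at all steps up to $\tau$. Hence
\begin{equation}\label{small}
1.2B<\lambda\qquad\text{at all steps up to }\tau .
\end{equation}

\subsection{Low Machines}

We now show that every machine received a job of size at least $0.26$ before it became full. Put
\[
g=\lambda-\frac{H}{0.828}=0.414-\frac{y}{0.828}\in(0.3886,\,0.414),\qquad P=0.416-1.81y .
\]
The following inequalities are verified in the appendix.

\begin{lemma}\label{lnum}
(i) $H+d/0.58\le\lambda H/0.828$.

(ii) $H+d/0.58+P\le\min\{cg/\lambda,\ \kappa g-0.003\}$.

(iii) $0.58\kappa(g-0.085)\le P$ and $\lambda g\le P$.

(iv) Each of $0.067(0.1+P-H)$, $\ 0.1(0.085+P-H)$ and $\ 0.1(cg-0.26-0.013c-H)$ exceeds $E+10^{-4}$.
\end{lemma}

A machine is \emph{low} if its load is at most $g$, and \emph{middle} if its load lies in $(g,\lambda]$. A \emph{raising step} turns a low machine into a middle one. No machine is low when step $\tau$ begins.

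Call a step \emph{large} if $\ell+p>1.2B$ and $\lambda p>g$. Every step that is exceptional for $g$ is large. So is every filling step up to $\tau$, by (a), \eqref{small} and the condition of Rule 2. At a large step,
\begin{equation}\label{large}
\ell>0.2B\ge0.2p>0.085\qquad\text{and}\qquad B>g/\lambda .
\end{equation}
Thus all loads exceed $0.085$ and $B>g/\lambda$ from that step on.

\begin{lemma}\label{lmid}
Consider a step up to $\tau$ that is large or comes after a large step. Suppose that at least $b$ machines are middle before it.

(i) Every level in $[H+d/0.58,\,H+P]$ would be guarded after any placement of the job.

(ii) If the job goes to a low machine, then $p>P$.
\end{lemma}
\begin{proof}
Let $M$ be the $\lceil0.58b\rceil$-th most loaded middle machine, let $L$ be its load, and put $x=(L-H)^+$. Take $z\in[L,H+x+P]$ and put $\zeta=(z-H-x)^+\le P$. Write the number of middle machines with loads above $z$ as $0.58\nu b$, where $0\le\nu\le1$. By (b),
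\[
x+\nu\zeta\le d/0.58 .
\]
All loads exceed $0.085$, so $T(z)\ge g-0.58\nu(g-0.085)$. We now use Lemma~\ref{lnum}(iii), the inequality $(1-\nu)(P-\zeta)\ge0$, and Lemma~\ref{lnum}(ii):
\[
\kappa T(z)\ge\kappa g-\nu P\ge\kappa g-P+\zeta-\nu\zeta\ge\kappa g-P-\frac d{0.58}+x+\zeta\ge z+0.003 .
\]
So $z$ would be guarded after any placement. As $L\le H+d/0.58$, this proves (i).

If $p\le P$, then also $L+p\le cg/\lambda<cB$ by Lemma~\ref{lnum}(ii). Thus $M$ is safe, and the job does not go to a low machine.
\end{proof}

\begin{lemma}\label{ljump}
No filling step uses a low machine.
\end{lemma}
\begin{proof}
Otherwise, let $\pi$ be the last step that does. It precedes $\tau$, so it is large and does not use Rule 1. Since $\ell+p>1.2B$ and the receiving machine is low, no middle machine is spare. Moreover, $p>\lambda-g=H/0.828>\frac12$, so $\ell>0.1$ by \eqref{large}.

We claim that at most $b$ loads lie in $(g,H+P]$ at step $\pi$. If not, let $L$ be the least of them. Then $L\le H\le0.828p$. For every $z\ge H+P$, there are $b$ other loads in $[L,z]$. Every $z\in[\lambda p,H+P]$ would be guarded after the placement, by Lemmas~\ref{lnum}(i) and \ref{lmid}(i). So this middle machine is spare, a contradiction.

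Let $t$ be the mass of the full machines after $\pi$, and put $w=1-t-b/m$. Then $w>0$ and $t\ge0.68-w$. By the claim, at least $wm$ machines are low or have loads in $(H+P,\lambda]$ after $\pi$. \emph{Select} $wm$ of them as follows. Take the low machines that are raised last. If there are not enough low machines, add machines of the second kind.

When a selected low machine is raised, at least $b$ machines are middle. Indeed, if no filling step has occurred since $\pi$, then $tm$ machines are full and at most $wm$ are low. Otherwise, the latest filling step used a middle machine and left $b$ middle machines behind, by Lemma~\ref{ltau}.

\emph{Case 1: $w\ge0.067$.} By Lemma~\ref{lmid}(ii), every selected machine reaches a load in $(0.1+P,\lambda]$ before $\tau$. By (b) and Lemma~\ref{lnum}(iv), $e_H\ge0.067(0.1+P-H)>E$. This contradicts \eqref{budget}.

\emph{Case 2: $w<0.067$.} Now $t>0.613$. At $\pi$ we have $B\ge t\lambda$, so $\ell>0.112$ by \eqref{large}. When a selected low machine is raised, $T(\lambda)\ge g$ and
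\[
V\ge(0.68-w)\lambda+0.32g+0.112w\ge0.754-0.387y-0.802w .
\]
By Lemma~\ref{lfull}(ii), its new load exceeds $0.112+cV-\lambda$, and hence exceeds
\[
Z=0.641-0.75y-1.536w .
\]
As $H<Z<H+P$, all selected machines are non-full and have loads above $Z$ when $\tau$ begins. At that moment all loads exceed $h$, so
\[
V\ge(0.68-w)\lambda+wZ+0.32h\ge0.754-w(0.289+1.536w).
\]
The job of step $\tau$ has size at most $\frac12$, so Lemma~\ref{lfull}(ii) gives $V<1.414/c<0.739$. Therefore $w>0.042$. The function $w(0.227-1.536w)$ is increasing on $[0.042,0.067]$, whence
\[
e_H\ge w(Z-H)=w(0.227-1.536w)-1.75wy\ge0.0068-0.12y>0.00672-0.32y=E .
\]
This again contradicts \eqref{budget}.
\end{proof}

Hence there are exactly $m$ raising steps, all before $\tau$.

\begin{lemma}\label{lraise}
Every raising step has $p\ge0.26$.
\end{lemma}
\begin{proof}
Call the last $\lfloor0.1m\rfloor$ raising steps \emph{late}. Consider a late step, and let $u\le0.1$ be the mass of the low machines before it. We first show that
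\begin{equation}\label{forced}
p>\lambda g-cu\,(g-T(g)).
\end{equation}
As in the previous proof, at least $b$ machines are middle. If this step or an earlier one is large, then Lemmas~\ref{lmid}(ii) and \ref{lnum}(iii) give $p>P\ge\lambda g$, which suffices.

Otherwise no machine is full. Let $L$ be the $\lceil m/c\rceil$-th largest load, so that $g<L\le H$. Since $1-1/c-0.1>0.32$, at least $b$ other loads lie in $(g,L]$. All levels in $[L,\kappa g]$ would thus be guarded after placing the job on this machine. The machine is unsafe, so $p>\min\{\kappa g,cB\}-L$. By Lemma~\ref{lnum}(ii) and (iii), $\kappa g-L\ge P\ge\lambda g$. Also,
\[
B\ge(1-u)g+uT(g)+(L-g)/c ,
\]
so $cB-L$ is at least the right-hand side of \eqref{forced}. This proves \eqref{forced}.

Now suppose that some raising step has $p<0.26$. It is not exceptional for $g$, and $g-0.26<g/\kappa$. So Lemma~\ref{lmono} gives $T(g)\ge g-0.26$ before and after it. The step is not late, since \eqref{forced} would then give $p>\lambda g-0.026c>0.3$.

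If some large step precedes the first late step, then every late step creates a load above $0.085+P$. By (b), $e_H\ge0.1(0.085+P-H)-O(1/m)$.

Otherwise, Lemma~\ref{lmono} keeps $T(g)\ge g-0.26$ until the first large step. In particular, just before the first late step the low machines have average load at least $g-0.26$. Every late job has size $p>\lambda g-0.26cu$. This follows from \eqref{forced} before the first large step, and from $p>\lambda g$ from then on. The average of $u$ over the late steps is $0.05+O(1/m)$. By (b),
\[
e_H\ge0.1\,(g-0.26+\lambda g-0.013c-H)-O(1/m).
\]
In both cases Lemma~\ref{lnum}(iv) gives $e_H>E$, contradicting \eqref{budget}.
\end{proof}

\subsection{Competitive Ratio}

\begin{theorem}\label{thm1}
There is an $m_0$ such that the deterministic online algorithm \texttt{Assign} is $1.914$-competitive on $m$ identical machines for every $m\ge m_0$.
\end{theorem}
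\begin{proof}
All conditions on $m$ used above are independent of the instance. Suppose that the algorithm fails, and consider the step given by Lemma~\ref{lwindow}. It is preceded by $f$ filling jobs of size at least $r$, where $\frac12-y\le r\le\frac12$ by (a). By Lemmas~\ref{ljump} and \ref{lraise}, it is also preceded by $m$ other jobs of size at least $0.26$. The third term of \eqref{B} gives $B\ge\min\{r+0.26,\,0.78\}=r+0.26$. Therefore
\[
cB-\lambda-r\ge\lambda r+0.26c-\lambda\ge0.04064-0.914y>0.04032-1.92y=6E ,
\]
contradicting \eqref{window}.
\end{proof}

\section{Lower Bound for Five Machines}

In this section, we construct an instance that gives the lower bound $\theta=1.7492$ for $m=5$. Its last three phases follow the construction of Xiao and Tan \cite{XT26}, in which every earlier phase consists of equal jobs. We enlarge the last job in two of the earlier phases. This allows the other jobs of Phase 7 to be smaller, which improves the offline schedule in Phase 9.

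The instance $\mathcal J$ has nine phases, followed by a last job of size $q=38324.2$. Phase $i$ consists of four jobs of size $r_i$ and then one job of size $t_i\ge r_i$, as listed in Table~\ref{tab:five}. Put $S_i=r_1+\dots+r_i$. Let $\mathcal J_{i1}$ and $\mathcal J_{i2}$ be the prefixes that end with the fourth and the fifth job of Phase $i$, respectively.

\begin{table}[ht]
\centering
\begin{tabular}{|c|r|r|r|r|r|r|r|}
\hline
$i$ & $r_i$ & $t_i$ & $S_i$ & $B_{i1}$ & $S_i+r_i$ & $B_{i2}$ & $S_i+t_i$\\
\hline
1 & 1 & 1 & 1 & 1 & 2 & 1 & 2\\
2 & 3 & 3 & 4 & 4 & 7 & 4 & 7\\
3 & 12 & 12 & 16 & 16 & 28 & 16 & 28\\
4 & 38 & 44 & 54 & 50 & 92 & 56 & 98\\
5 & 200 & 200 & 254 & 256 & 454 & 256 & 454\\
6 & 844 & 844 & 1098 & 1100 & 1942 & 1100 & 1942\\
7 & 3130.4 & 3206.4 & 4228.4 & 4174.4 & 7358.8 & 4250.4 & 7434.8\\
8 & 5322 & 9068.1 & 9550.4 & 8502.4 & 14872.4 & 10644 & 18618.5\\
9 & 19162.1 & 25066.5 & 28712.5 & 26116.1 & 47874.6 & 30744.9 & 53779\\
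\hline
\end{tabular}
\caption{The instance for five machines.}\label{tab:five}
\end{table}

The schedules that prove the next lemma are given in the appendix.

\begin{lemma}\label{lfive}
$C^*(\mathcal J_{ij})\le B_{ij}$ for $1\le i\le9$ and $j=1,2$, and $C^*(\mathcal J)\le q$.
\end{lemma}

Direct multiplication shows that, for every $i$,
\begin{equation}\label{five}
S_i+r_i\ge\theta B_{i1},\qquad S_i+t_i\ge\theta B_{i2},\qquad S_9+q=67036.7\ge\theta q .
\end{equation}
The closest cases are $\theta B_{72}=7434.79968$, $\theta B_{81}=14872.39808$, $\theta B_{82}=18618.4848$, $\theta B_{92}=53778.97908$ and $\theta q=67036.69064$.

\begin{theorem}\label{thm2}
Every deterministic online algorithm for five identical machines has competitive ratio at least $1.7492$.
\end{theorem}
\begin{proof}
Suppose that $A$ has a smaller ratio. We show by induction that $A$ places the jobs of each phase on distinct machines. If this holds before Phase $i$, then every load is at least $S_i-r_i$ when that phase begins. Two jobs of size $r_i$ on one machine would give $C^A(\mathcal J_{i1})\ge S_i+r_i$. Placing the fifth job together with one of the first four would give $C^A(\mathcal J_{i2})\ge S_i+t_i$. Both are excluded by Lemma~\ref{lfive} and \eqref{five}.

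So all loads are at least $S_9$ when the last job arrives. Then $C^A(\mathcal J)\ge S_9+q\ge\theta C^*(\mathcal J)$, a contradiction.
\end{proof}

\section{Conclusions}

We have lowered the deterministic upper bound for large $m$ to $1.914$, which removes almost a fifth of the gap to the lower bound $1.887111$ of \cite{XT26}. We have also slightly raised the lower bound for five machines. We have not computed the threshold $m_0$ in Theorem~\ref{thm1}.

The optimal ratio remains unknown in both cases, and we do not expect $1.914$ to be tight. Our analysis uses packing information only about the last two large jobs on each machine. Extending it to earlier jobs, and reducing the losses in Lemma~\ref{ljump}, are natural next steps.

\section{Appendix}

\subsection{Proof of Lemma \ref{lnum}}

\begin{proof}
The quantities $H$, $d$, $g$, $P$ and $E$ are affine in $y$. It therefore suffices to compare the two sides at $y=0$ and $y=0.021$. The rounded values are as follows.
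\[
\begin{array}{l|l|l}
 & y=0 & y=0.021\\
\hline
H+d/0.58 & 0.45021 & 0.43500\\
\lambda H/0.828 & 0.45700 & 0.48018\\
\hline
H+d/0.58+P & 0.86621 & 0.81299\\
cg/\lambda & 0.86695 & 0.81384\\
\kappa g-0.003 & 0.86640 & 0.81314\\
\hline
0.58\kappa(g-0.085) & 0.40072 & 0.36983\\
\lambda g & 0.37840 & 0.35521\\
P & 0.41600 & 0.37799\\
\hline
0.067(0.1+P-H) & 0.006834 & 0.00288\\
0.1(0.085+P-H) & 0.00870 & 0.00280\\
0.1(cg-0.26-0.013c-H) & 0.00935 & 0.00240\\
E & 0.00672 & 0
\end{array}
\]
\end{proof}

\subsection{Proof of Lemma \ref{lfive}}

\begin{proof}
For $i\in\{1,2,3,5,6\}$, add one job of Phase $i$ to each machine of the schedule for the preceding phases. The remaining schedules are listed below. Jobs are identified with their sizes, and $a^k$ stands for $k$ jobs of size $a$. The symbol $\Sigma$ stands for all jobs of the first four phases, whose total size is $276$.
\begin{itemize}
\item[$\mathcal J_{41}$:] $4\times\{38,12\}$, $\{12,3^5,1^5\}$.
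\item[$\mathcal J_{42}$:] $\{44,12\}$, $\{38,12,3^2\}$, $\{38,12,3,1^3\}$, $\{38,12,3,1^2\}$, $\{38,12,3\}$.
\item[$\mathcal J_{71}$:] $4\times\{r_7,r_6,r_5\}$, $\{r_6,r_5,\Sigma\}$.
\item[$\mathcal J_{72}$:] $\{t_7,r_6,r_5\}$, $2\times\{r_7,r_6,r_5,38^2\}$, $\{r_7,r_6,r_5,44,12^2\}$, $\{r_7,r_6,r_5,12^3,3^5,1^5\}$.
\item[$\mathcal J_{81}$:] $4\times\{r_8,r_7,38,12\}$, $\{t_7,r_6^5,r_5^5,44,12,3^5,1^5\}$. All loads equal $8502.4$.
\item[$\mathcal J_{82}$:] $2\times\{r_8^2\}$, $\{r_7^3\}$, $\{t_7,r_7,r_6^5\}$, $\{t_8,r_5^5,\Sigma\}$. The loads are $10644$, $9391.2$, $10556.8$ and $10344.1$.
\item[$\mathcal J_{91}$:] $4\times\{r_9,r_8,r_6,r_5\}$, $\{t_8,t_7,r_7^4,r_6,r_5,\Sigma\}$. The loads are $25528.1$ and $26116.1$.
\item[$\mathcal J_{92}$:] $2\times\{r_9,r_8,r_7^2\}$, $\{r_9,r_8^2,r_6\}$, $\{r_9,t_8,r_6^2,r_5^4\}$, $\{t_9,t_7,r_6^2,r_5,\Sigma\}$. The loads are $30744.9$, $30650.1$, $30718.2$ and $30436.9$.
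\item[$\mathcal J$:] $\{q\}$, $2\times\{r_9^2\}$, $\{t_9,r_8^2,r_6^3,44,12^3\}$, $\{t_8,r_8^2,t_7,r_7^4,r_6^2,r_5^5,38^4,12^2,3^5,1^5\}$. The loads are $38324.2$, $38324.2$, $38322.5$ and $38324.1$.
\end{itemize}
\end{proof}

\begin{thebibliography}{99}
\bibitem{Albers99} S. Albers, Better bounds for online scheduling, \emph{SIAM J. Comput.} 29 (1999), 459--473.
\bibitem{Albers02} S. Albers, On randomized online scheduling, \emph{Proc. STOC} (2002), 134--143.
\bibitem{BFKV95} Y. Bartal, A. Fiat, H. Karloff, R. Vohra, New algorithms for an ancient scheduling problem, \emph{J. Comput. Syst. Sci.} 51 (1995), 359--366.
\bibitem{CVW94} B. Chen, A. van Vliet, G. J. Woeginger, New lower and upper bounds for on-line scheduling, \emph{Oper. Res. Lett.} 16 (1994), 221--230.
\bibitem{FKT89} U. Faigle, W. Kern, G. Tur\'an, On the performance of on-line algorithms for partition problems, \emph{Acta Cybernet.} 9 (1989), 107--119.
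\bibitem{FW00} R. Fleischer, M. Wahl, On-line scheduling revisited, \emph{J. Sched.} 3 (2000), 343--353.
\bibitem{GRTW00} T. Gormley, N. Reingold, E. Torng, J. Westbrook, Generating adversaries for request-answer games, \emph{Proc. SODA} (2000), 564--565.
\bibitem{Graham66} R. L. Graham, Bounds for certain multiprocessing anomalies, \emph{Bell Syst. Tech. J.} 45 (1966), 1563--1581.
\bibitem{Janke26} M. Janke, Lower bounds above $\sqrt3$ for online makespan minimization on four identical machines, arXiv:2611.10440 (2026).
\bibitem{KPT96} D. R. Karger, S. J. Phillips, E. Torng, A better algorithm for an ancient scheduling problem, \emph{J. Algorithms} 20 (1996), 400--430.
\bibitem{Rudin01} J. F. Rudin III, \emph{Improved bounds for the on-line scheduling problem}, Ph.D. thesis, University of Texas at Dallas (2001).
\bibitem{XT26} J. Xiao, Z. Tan, Improved lower bounds for online parallel machine scheduling, arXiv:2611.32565 (2026).
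\end{thebibliography}

\end{document}
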